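\documentclass{lmcs}
\usepackage{amsmath,amssymb}
\newcommand{\vol}{\mathit{vol}}
\newcommand{\pre}{\mathit{pre}}

\title{Bisimulation below the Partition Refinement Lowerbounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give two algorithms for bisimilarity that are faster than the
  known lowerbounds for partition refinement. Consider a labelled
  transition system with $n$ states and $m$ transitions, and put
  $N=n+m$. On a word RAM with words of at least
  $(\log N)^{2+\varepsilon}$ bits, bisimilarity can be computed
  deterministically in time $O(N\log N/\log\log N)$. The same holds for
  DFA minimisation and colour refinement. On a PRAM with polynomially
  many processors, bisimilarity can be computed in time $o(n)$ whenever
  $m\leqslant n^{1+o(1)}$.

  For words of $O(\log n)$ bits we do not settle whether the
  Paige--Tarjan algorithm is optimal. We do prove that it is optimal in
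  the worst case among incremental algorithms that use linear space and
  never err. This $\Omega(n\log n)$ lowerbound holds in the cell-probe
  model, so it places no restriction on the operations used.
\end{abstract}

\section{Introduction}

Reduction modulo strong bisimilarity is a basic step in the analysis of
labelled transition systems (LTSs). Hopcroft's
algorithm~\cite{Hop71} performs it for deterministic systems, and the
algorithm of Paige and Tarjan~\cite{PT87} for arbitrary ones, in time
$O((m+n)\log n)$ for $n$ states and $m$ transitions. The best parallel
running time known for general LTSs with polynomially many processors
is $O(n)$, which is attained with $\max(n,m)$
processors~\cite{MGH21}.

These bounds are optimal for the method by which they are obtained.
Berkholz, Bonsma and Grohe~\cite{BBG17} prove that partition refinement
has to inspect $\Omega((m+n)\log n)$ edges. Groote, Martens and
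de~Vink~\cite{GMV23} prove that it has to move $\Omega((m+n)\log n)$
states, and that it needs $\Omega(n)$ successive refinements, however
many processors are available. They leave open whether the sequential
bound holds for all algorithms, and to what extent the parallel bound
survives the addition of other techniques. These questions are the
subject of the present paper.

Our first result is a sequential algorithm that beats the bound of
Paige and Tarjan, provided that machine words are moderately long. Put
$N=n+m$. With words of at least $(\log N)^{2+\varepsilon}$ bits it takes
time $O(N\log N/\log\log N)$ on every LTS. It is deterministic and needs
no multiplication. The same word length is required for the linear-time
sorting algorithm of~\cite{AHNR98}, and like that algorithm we rely on
the packed sorting of Albers and Hagerup~\cite{AH97}.

Packing alone is not enough. After a split, partition refinement visits
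the predecessors of the states that moved, and these are scattered over
the memory and over many blocks. We arrange that a state is handled
individually only when its block has shrunk by a large factor. The
splits in between are processed in bulk, and reach a group of
predecessors only if they divide its transitions. The counters that we
use are those of~\cite{PT87}, and a partition of the transitions also
occurs in the algorithm of Valmari and Lehtinen~\cite{VL08}. There is
no conflict with~\cite{BBG17,GMV23}, since one instruction now moves
many states.

It is natural to ask whether long words are necessary. We show that,
for linear-space algorithms with words of $O(\log n)$ bits, any
improvement has to give up a basic feature of partition refinement,
viz.\ that it is \emph{incremental}: when an atomic proposition is
added, the computation can be resumed. Every error-free algorithm with
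this feature needs $\Omega(n\log n)$ memory accesses, even if all
computation is free and the LTS is deterministic. Without a space
restriction the bound is $\Omega(n\log n/\log\log n)$. The proof is a
counting argument in the tradition of~\cite{MNSW98}. A related bound
for online matrix-vector multiplication is given in~\cite{CGL15}.

Our last result is a parallel algorithm that takes sublinear time on
all LTSs with $m\leqslant n^{1+o(1)}$. For polylogarithmic out-degree
it takes time $O(n(\log\log n)^3/\log n)$ on $n^{1+\varepsilon}$
processors. For deterministic LTSs polylogarithmic time is
known~\cite{CH92,JR94}, but the general problem is
P-complete~\cite{BGS92}. The generic simulations of Dymond and
Tompa~\cite{DT85} and Mak~\cite{Mak97} speed up sequential computations
by trying all possible continuations, and use exponentially many
processors to do so. We borrow the idea of trying all continuations,
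and show that polynomially many candidates suffice to predict an
unbounded number of refinements.

The paper is organised as follows. Section~\ref{sec:prelim} fixes
notation and Section~\ref{sec:packed} recalls packed lists. The
sequential algorithm is given in Section~\ref{sec:seq}, the lowerbound
in Section~\ref{sec:lower}, and the parallel algorithm in
Section~\ref{sec:par}. Section~\ref{sec:colour} treats colour
refinement, and Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}
\label{sec:prelim}

\begin{defi}
  An LTS is a tuple $(S,\mathcal{A},{\rightarrow},\pi_0)$ consisting of
  a finite set of states~$S$, a finite set of actions~$\mathcal{A}$, a
  relation ${\rightarrow}\subseteq S\times\mathcal{A}\times S$, and an
  initial partition~$\pi_0$ of~$S$. It is deterministic if
  $\rightarrow$ is a function $S\times\mathcal{A}\to S$.
\end{defi}

\noindent
We take $S=\{1,\ldots,n\}$ and assume that actions and initial blocks
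carry numbers that are at most $N=n+m$. Logarithms have base~$2$ unless
indicated otherwise.

The \emph{signature} of a state~$s$ for a partition~$\pi$ is the set of
pairs $(a,B)$ with $B\in\pi$ such that $s$ has an $a$-transition
into~$B$. The partition $\Phi(\pi)$ is obtained by splitting all blocks
of~$\pi$ according to signature, and $\pi$ is \emph{stable} if
$\Phi(\pi)=\pi$. \emph{Bisimilarity} is the coarsest stable refinement
of~$\pi_0$. It is reached from~$\pi_0$ by fewer than $n$ applications
of~$\Phi$. For a DFA, with $\pi_0$ separating the accepting states from
the others, it is language equivalence.

A \emph{word RAM} has cells of $w$ bits and performs addition,
subtraction, comparison, shifts, bitwise Boolean operations and memory
accesses in unit time. Its input is given with one number per cell. Our
parallel model is the priority CRCW PRAM with cells of $O(\log N)$
bits, in which the processor with the least index wins a write
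conflict.

\section{Packed lists}
\label{sec:packed}

Fix $\varepsilon>0$. In this section and the next we assume that
\begin{equation}\label{eq:w}
  (\log N)^{2+\varepsilon}\leqslant w\leqslant 2^{(\log N)^{1/3}} .
\end{equation}
Of a longer word we use only a part. Put
$\rho=\lceil w^{\varepsilon/(6+3\varepsilon)}\rceil$, so that
$\log\rho=\Theta(\log w)$.

A \emph{record} has a constant number of fields of $O(\log N)$ bits. A
\emph{packed list} stores $b=\Theta(w/\log N)$ records per word, where
$b$ and the record length are powers of two. A record at a given
position can be read or written in constant time. By a \emph{bulk
  operation} we mean a constant number of the following steps:
\begin{enumerate}
\item concatenating lists, or copying a contiguous sublist;
\item updating all records by additions, comparisons and conditional
  assignments on their own fields and those of the adjacent records;
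\item sorting on chosen fields;
\item computing prefix sums of a field, restarting at flagged records.
\end{enumerate}
In particular, a bulk operation can select the records that have a flag
set, and can number and count the runs of equal values in a sorted
list. It can also perform a \emph{join}, which copies a field from a
table with distinct indices to all records of another list that mention
the same index. For a join, concatenate the two lists, sort with each
table entry ahead of its run, and take prefix sums. An earlier order of
a list is restored by storing positions in a field and sorting on it.

\begin{lem}\label{lem:bulk}
  After $O(N)$ preparation time, a bulk operation on $L=O(N)$ records
  takes time $O(\log^2 w+L/\rho^2)$.
\end{lem}

\begin{proof}
  By simulating bitonic networks, the records in one word can be sorted
  in time $O(\log^2 b)$, and two sorted words can be merged in time
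  $O(\log b)$~\cite{AH97}. The masks needed for this are prepared once.
  Merging longer lists takes $O(\log b)$ time per word. So merge sort
  takes time $O(\log^2 b+(L/b)\log b\log N)$.

  Steps (1) and~(2) take constant time per word. Step~(4) takes
  $O(\log L)$ rounds of shifting and conditional adding, with doubling
  distances, which is within the bound for sorting. Finally,
  by~\eqref{eq:w},
  \[
    \frac{\log b\log N}{b}
    =O\bigl(w^{-\varepsilon/(2+\varepsilon)}\log w\bigr)
    =O(\rho^{-2}). \qedhere
  \]
\end{proof}

\section{Bisimilarity is $O(N\log N/\log w)$ for long words}
\label{sec:seq}

We first remove the actions. Every transition $(s,a,t)$ is subdivided
by a new state, and the new states for each action~$a$ form an initial
block of their own. This preserves bisimilarity of the old states. So
we may work with a directed graph of at most $N$ states and $2N$ edges,
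whose adjacency lists in both directions are built in time $O(N)$.

Write $e(s,B)$ for the number of edges from $s$ into~$B$. A partition
is \emph{stable under}~$B$ if $\{s\mid e(s,B)>0\}$ is a union of its
blocks. The \emph{volume} $\vol(X)$ of a set of states is the sum of
$|X|$ and of all in-degrees and out-degrees of states in~$X$.

The algorithm maintains a partition~$\pi$. To \emph{refine $\pi$ by a
  key} $\kappa\colon S\to\mathbb{N}$ is to split every block according
to the values of~$\kappa$. This is carried out as a sequence of splits
of one block into two, and each of these is appended to a queue. A
second partition~$\theta$ records the splits that have left the queue.
Thus $\theta$ is an earlier value of~$\pi$.
\begin{enumerate}
\item Start with $\pi=\theta=\{S\}$. Refine $\pi$ by the characteristic
  function of each initial block, and by that of the set of states
  with an outgoing edge.
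\item While the queue is not empty, remove its oldest split, say of $B$
  into $B'$ and~$B''$, and apply it to~$\theta$. Refine $\pi$ by
  \begin{equation}\label{eq:key}
    \kappa(s)=
    \begin{cases}
      0 & \text{if } e(s,B')=0,\\
      1 & \text{if } e(s,B')>0 \text{ and } e(s,B'')>0,\\
      2 & \text{otherwise.}
    \end{cases}
  \end{equation}
  Either part may play the role of~$B'$.
\end{enumerate}

\begin{lem}\label{lem:correct}
  Between the iterations of step~(2), $\pi$ is stable under every block
  of~$\theta$. The algorithm ends with $\pi$ equal to bisimilarity.
\end{lem}

\begin{proof}
  Step~(1) makes $\pi$ stable under~$S$. If $\pi$ is stable under~$B$,
  refining by~\eqref{eq:key} makes it stable under $B'$ and~$B''$, and
  further splits preserve this. By induction every block that is formed
  is a union of bisimilarity classes, since bisimilar states then
  receive equal keys. There are fewer than $N$ splits. When the queue
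  is empty we have $\pi=\theta$, so $\pi$ is a stable refinement of the
  initial partition.
\end{proof}

\noindent
The next definition determines when states are handled individually.

\begin{defi}
  Every block of~$\pi$ has a \emph{home}, which is a set of states
  called a \emph{frame}. A frame does not change once it has been
  created. Initially, $S$ is a frame and is the home of the block~$S$.

  When a block with home~$F$ is split, a part with more than $|F|/\rho$
  states keeps $F$ as its home. A part with at most $|F|/\rho$ states
  \emph{leaves}: it becomes a new frame and is its own home. The split
  is \emph{light} if some part leaves, and \emph{heavy} otherwise.

  The home of a state is the home of its block. A \emph{bundle} is a
  maximal non-empty set of edges whose sources have the same home and
  whose targets lie in the same block of~$\theta$.
\end{defi}

\paragraph{Example}
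Suppose that every split halves a block, as happens for the bisplitters
of~\cite{GMV23}. Then a state sees about $\log\rho$ heavy splits for
every light one, and is handled individually at the light ones only.

\begin{lem}\label{lem:count}
  The following hold for a complete run.
  \begin{enumerate}
  \item[(a)] The frames have total volume $O(N\log N/\log w)$.
  \item[(b)] For each frame~$F$, there are fewer than $\rho$ heavy
    splits of blocks with home~$F$.
  \item[(c)] There are at most $2N$ occasions on which a bundle is
    divided.
  \end{enumerate}
\end{lem}

\begin{proof}
  (a)~Successive homes of a state shrink by a factor of at
  least~$\rho$. So a state lies in at most $1+\log_\rho N$ frames.

  (b)~The blocks that ever have home~$F$ form a tree under inclusion,
  whose branching nodes correspond to the heavy splits. Its leaves are
  disjoint and have more than $|F|/\rho$ states each.

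  (c)~States with different homes never obtain a common home, and
  $\theta$ only becomes finer. So the partition of the edges into
  bundles only becomes finer.
\end{proof}

\noindent
We keep the following data.
\begin{itemize}
\item Each frame~$F$ has a packed \emph{state list} with one record for
  each $s\in F$. The record holds the number of the $\pi$-block of~$s$,
  and is marked void once $s$ has left. Each state knows its home and
  its position in the state list there. The size of each block is
  stored.
\item Each frame~$F$ has a packed \emph{edge list} with one record for
  each edge into~$F$. For the frame~$S$ it is built at the start. For
  other frames it is built when the split that created them leaves the
  queue, and the older records of the same edges then become void. So
  each edge has exactly one live record, and it stores the location of
  this record. The record holds the source, the target, the current
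  home of the source, and a pointer to a counter.
\item For every $B\in\theta$ and every $s$ with $e(s,B)>0$ there is one
  counter with value $e(s,B)$. Precisely the live records of these
  edges point to it. The counters belonging to an edge list form
  another packed list.
\item A light split in the queue is given by ordinary lists of the
  parts that left. A heavy split is given by its frame and by packed
  lists of both parts.
\end{itemize}
Since $\theta$ undergoes the same splits as~$\pi$ in the same order,
the live records of the edges into a block $B\in\theta$ all lie in the
edge list of the frame that was the home of~$B$.

Creating a frame~$F$ from an ordinary list of its states takes time
$O(\vol(F))$. We write its state list, void the old state records, and
update the home in the live record of each outgoing edge.

We reserve the following \emph{standing costs}: $O(\log^2 w)$ for each
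split, $O(\vol(F))$ for each frame~$F$, and $O(|F|/\rho^2)$ for each
heavy split in~$F$. By Lemma~\ref{lem:count} and~\eqref{eq:w} they add
up to $O(N\log N/\log w)$.

\begin{lem}\label{lem:refine}
  Apart from standing costs, the following bounds hold.
  \begin{enumerate}
  \item[(a)] Given an ordinary list of the states with non-zero key and
    their keys, $\pi$ can be refined by~$\kappa$ in time
    $O(1+\sum_s\kappa(s))$.
  \item[(b)] Let $G$ be a frame, and let
    $\kappa(s)\leqslant 2\vol(\{s\})$ for all~$s$. Given a packed list
    of the states with home~$G$ and non-zero key, and their keys, the
    blocks with home~$G$ can be refined by~$\kappa$ in time
    $O(\log^2 w+|G|/\rho^2)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (a)~We split successively by the sets $X=\{s\mid\kappa(s)\geqslant
  j\}$, $j\geqslant1$, whose sizes add up to $\sum_s\kappa(s)$. The
  states of~$X$ are distributed over their blocks in time $O(|X|)$.
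  Let $A$ be a block with home~$F$ such that
  $\emptyset\neq A\cap X\neq A$. We give $A\cap X$ a new block number,
  one state at a time. The stored sizes tell which parts leave.

  If only $A\cap X$ leaves, we need no list of $A\setminus X$.
  Otherwise we select $A\setminus X$ from the state list of~$F$, in
  time $O(\log^2 w+|F|/\rho^2)$. For a heavy split this is a standing
  cost. In the remaining case $A\setminus X$ leaves, and
  \[
    |F|/\rho^2<|A|=|A\cap X|+|A\setminus X| .
  \]
  The first term is charged to~$X$ and the second to the new frame.

  (b)~Join the keys to the state list of~$G$, and sort a copy of its
  non-void records on block and key. A further bulk operation selects
  the boundaries of the runs in those blocks in which several keys
  occur. From each such block we split off the runs one after the
  other. Both parts of each split are contiguous in the sorted copy.

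  For a heavy split we copy both parts to the queue, which is a
  standing cost. A part that leaves is unpacked and made a frame, which
  is a standing cost too. If the remainder of the block leaves, we
  finish its refinement by~(a). This concerns the new frame only, and
  its time is bounded by the volume of that frame.

  We collect the new block numbers of the runs that stay in a table
  with at most one entry per split, indexed by old block and key. A
  final join enters them into the non-void records of the state list
  of~$G$.
\end{proof}

\begin{lem}\label{lem:iteration}
  Apart from standing costs, an iteration of step~(2) takes constant
  time for a light split. For a heavy split in a frame~$F$ that divides
  $c$ bundles, it takes time $O((1+c)\log^2 w+\vol(F)/\rho)$.
\end{lem}

\begin{proof}
  For a light split, let $B'$ be a part that left. For every edge
  into~$B'$ we void its record and decrement its counter. The sources
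  that we meet are the states with non-zero key, and their key is~$2$
  precisely if their counter has reached zero. We build the edge list
  and the counters of the frame~$B'$, using a scratch array indexed by
  source. If $B''$ left as well, we move its edges to a new edge list
  in the same way. Then we apply Lemma~\ref{lem:refine}(a). All this is
  charged to the volumes of the frames that the split created.

  For a heavy split, join the lists of $B'$ and~$B''$ with the edge
  list of~$F$. This gives every live record a \emph{side}: into~$B'$,
  into~$B''$, or into neither. Sort the live records on counter pointer
  and side. The runs correspond to the new counters, so numbering and
  counting the runs yields the new pointers and the new counter list.
  Restore the order of the edge list, so that all stored locations
  remain valid.

  Next, sort a copy of the records of the edges into~$B$ on home of the
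  source and on source. Each bundle into~$B$ is now contiguous. By bulk
  operations we compute the key of every source, and select the bundles
  in which both sides occur. These are the $c$ divided bundles. Up to
  here the time is $O(\log^2 w+\vol(F)/\rho^2)$.

  Consider a frame~$G$ whose bundle into~$B$ is absent or not divided.
  Then the states with home~$G$ that have an edge into~$B$ all have the
  same key, and so do those that have none. As $\pi$ is stable
  under~$B$, no block with home~$G$ has to be split. We do not access
  such a frame.

  For each divided bundle we apply Lemma~\ref{lem:refine}(b) to the
  home~$G$ of its sources. These calls concern disjoint sets of blocks.
  By stability under~$B$, the sources of the bundle include an entire
  block with home~$G$. So the bundle has more than $|G|/\rho$ edges.
  The sizes of the frames involved therefore add up to at most
  $\rho\,\vol(F)$, and the calls take time
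  $O(c\log^2 w+\vol(F)/\rho)$.
\end{proof}

\begin{thm}\label{thm:seq}
  For every $\varepsilon>0$, bisimilarity of an LTS of size $N=n+m$ can
  be computed deterministically in time $O(N\log N/\log w)$ on a word
  RAM that satisfies~\eqref{eq:w}. In particular, for every
  $w\geqslant(\log N)^{2+\varepsilon}$ it can be computed in time
  $O(N\log N/\log\log N)$.
\end{thm}

\begin{proof}
  Correctness is Lemma~\ref{lem:correct}. Beyond the standing costs,
  step~(1) takes time $O(N)$ by Lemma~\ref{lem:refine}(a). By Lemmas
  \ref{lem:count} and~\ref{lem:iteration}, step~(2) takes time
  $O(N\log^2 w+\sum_F\vol(F))$. Both terms are $O(N\log N/\log w)$,
  because $\log^3 w\leqslant\log N$.
\end{proof}

\noindent
The theorem includes the minimisation of DFAs over any alphabet.

\section{An $\Omega(n\log n)$ lowerbound for incremental algorithms}
\label{sec:lower}

We now turn to words of $w=\Theta(\log n)$ bits.

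\begin{defi}
  An \emph{incremental algorithm} first stores an LTS in its memory.
  In rounds $t=1,2,\ldots$ it then receives a set of states~$Z_t$, and
  reports the number of bisimilarity classes for the initial partition
  refined by $Z_1,\ldots,Z_t$. It may use random bits, but never gives
  a wrong answer.
\end{defi}

\noindent
The sets~$Z_t$ can be thought of as atomic propositions, given as bit
vectors. There will be $O(\log n)$ of them, so that together they
occupy $O(n)$ words. The Paige--Tarjan algorithm handles them in total
time $O((m+n)\log n)$ and in linear space. It splits its current blocks
by~$Z_t$ and continues.

We work in the cell-probe model and count only the memory cells that
are accessed during the rounds. All knowledge of the LTS that passes
from one round to the next must be in memory. Computation is free, and
so is access to the random bits and to all sets received so far.

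\begin{defi}
  Let $U$ and $V$ be disjoint sets of $k$ states, let
  $\sigma\colon U\to V$ be a bijection, and let
  $R=\lfloor\log_3 k\rfloor$. The LTS $\mathcal{M}_\sigma$ has one
  action. Its \emph{left} states are those of~$U$ and a state $u_\tau$
  for each $\tau\in\{0,1,2\}^R$. Its \emph{right} states are those
  of~$V$ and a state $v_\tau$ for each~$\tau$. The left states and the
  right states are the two initial blocks. The transitions are
  $u\rightarrow\sigma(u)$ for $u\in U$, $u_\tau\rightarrow v_\tau$, and
  a self-loop on each right state.

  A \emph{query} is a pair $(X,Y)$ with $X\subseteq U$ and
  $Y\subseteq V$. In round $t\leqslant R$ it stands for the set
  \[
    Z_t=X\cup Y\cup\{u_\tau\mid\tau_t=1\}\cup\{v_\tau\mid\tau_t=2\}.
  \]
  The query is \emph{$\sigma$-free} if $\sigma(X)\cap Y=\emptyset$.
\end{defi}

\noindent
The LTS $\mathcal{M}_\sigma$ is deterministic and has at most $4k$
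states. A $\sigma$-free query gives each $u\in U$ a digit: $1$ if
$u\in X$, $2$ if $\sigma(u)\in Y$, and $0$ otherwise. This is a
bijection between the $\sigma$-free queries and $\{0,1,2\}^U$.

\begin{lem}\label{lem:classes}
  After $t$ rounds, $\mathcal{M}_\sigma$ has exactly $3^t+2^t$
  bisimilarity classes if all queries were $\sigma$-free, and more
  otherwise.
\end{lem}

\begin{proof}
  Two right states are bisimilar iff they lie in the same sets~$Z_i$.
  The states~$v_\tau$ realise all $2^t$ possibilities. Two left states
  are bisimilar iff they lie in the same sets and so do their
  successors. The states~$u_\tau$ realise exactly the $3^t$
  possibilities in which no set contains both a state and its
  successor. A query that is not $\sigma$-free creates a further one.
\end{proof}

\noindent
We choose $\sigma$ uniformly, and then choose the $R$ queries
independently and uniformly among the $\sigma$-free ones.

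\begin{lem}\label{lem:round}
  Suppose that the memory has $s$ cells, and that $q\leqslant s$
  satisfies $\binom{s}{q}\leqslant 2^{k/100}$ and
  $qw\leqslant\frac14k\log k$. For each $t\leqslant R$, the probability
  that round~$t$ gives an answer after accessing at most $q$ cells is
  $2^{-\Omega(k)}$.
\end{lem}

\begin{proof}
  Fix the random bits, and write $h$ for the sequence of the first
  $t-1$ queries. Call $(\sigma,h)$ \emph{admissible} if the queries
  in~$h$ are $\sigma$-free and the run reaches round~$t$. The memory at
  the start of that round is a function of $(\sigma,h)$. For a set~$J$
  of $q$ addresses, call $\sigma'$ a \emph{$J$-twin} of $(\sigma,h)$ if
  $(\sigma',h)$ is admissible and gives the same contents at~$J$. Call
  an admissible pair $(\sigma,h)$ \emph{exposed} if, for some~$J$, all
  its $J$-twins differ from~$\sigma$ at fewer than $k/4$ arguments.

  We first bound the probability of exposure. Fix $h$, $J$ and the
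  contents at~$J$. The bijections that are exposed by these data are
  twins of one another. So they all differ at fewer than $k/4$
  arguments from any one of them, and there are at most $2^kk^{k/4}$.
  There are $4^{k(t-1)}$ sequences~$h$, and each admissible pair has
  probability $1/(k!\,3^{k(t-1)})$. As $(4/3)^R\leqslant k^{1/3}$, the
  probability of exposure is at most
  \[
    \Bigl(\frac43\Bigr)^{kR}\binom{s}{q}2^{qw}\,\frac{2^kk^{k/4}}{k!}
    \leqslant\frac{2^{O(k)}k^{5k/6}}{k!}=2^{-\Omega(k)} .
  \]

  Now let $(\sigma,h)$ be admissible and not exposed, and fix~$J$.
  Choose a $J$-twin~$\sigma'$ that differs from~$\sigma$ at $k/4$ or
  more arguments. If round~$t$ answers a $\sigma$-free query while
  accessing only cells in~$J$, it gives the same answer for~$\sigma'$.
  By Lemma~\ref{lem:classes} the query is then $\sigma'$-free as well.

  Put $u^*=\sigma^{-1}(\sigma'(u))$. This permutation of~$U$ moves at
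  least $k/4$ points, so its cycles contain at least $k/12$ disjoint
  pairs $(u,u^*)$ with $u\neq u^*$. If $u$ has digit~$1$ and $u^*$ has
  digit~$2$, the query is not $\sigma'$-free. These events are
  independent and have probability $1/9$ each. Summing over all~$J$,
  the probability of an answer with at most $q$ cells is at most
  $2^{k/100}(8/9)^{k/12}\leqslant2^{-k/250}$.
\end{proof}

\begin{thm}\label{thm:lower}
  Let $w=\Theta(\log n)$. Consider deterministic LTSs with one action
  and at most $n$ states, and $O(\log n)$ rounds.
  \begin{enumerate}
  \item[(a)] An incremental algorithm with $s$ cells,
    $n\leqslant s\leqslant n^{O(1)}$, makes an expected number of
    $\Omega(n\log n/\log(2s/n))$ memory accesses on some input. For
    linear space this is $\Omega(n\log n)$.
  \item[(b)] With no bound on its space, an incremental word RAM
    algorithm takes expected time $\Omega(n\log n/\log\log n)$ on some
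    input, the time for storing the LTS included.
  \end{enumerate}
\end{thm}

\begin{proof}
  (a)~Take $k=\lfloor n/4\rfloor$ and
  $q=\lfloor\gamma k/\log(2s/k)\rfloor$. Since
  $\binom{s}{q}\leqslant(es/q)^q$, the conditions of
  Lemma~\ref{lem:round} hold for a small constant $\gamma>0$. The
  expected number of accesses is then at least $(1-o(1))Rq$.

  (b)~We may assume that the expected time on our random input is at
  most $n\log n$. With probability at least $1/2$ the run takes at most
  $2n\log n$ steps, and then only $O(n\log n)$ cells are ever
  non-blank. The proof of Lemma~\ref{lem:round} allows the memory at
  the start of a round to be any function of $(\sigma,h)$. So we may
  replace it by a dictionary of the non-blank cells, which has
  $O(n\log n)$ cells and needs $O(1)$ accesses per
  lookup~\cite{FKS84}. If there are too many non-blank cells, we store
  a flag that makes the round give no answer. By the lemma, each round
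  of the original algorithm takes $\Omega(n/\log\log n)$ steps with
  probability at least $1/2-o(1)$.
\end{proof}

\noindent
If nondeterminism is allowed, the theorem also holds when the algorithm
only has to report whether two fixed states are bisimilar. Add two
states in a new initial block, one with transitions to all left states
and one with transitions to all~$u_\tau$. They are bisimilar iff all
queries so far were $\sigma$-free, which is all that the proof uses.

\section{Bisimilarity of sparse LTSs is $o(n)$ for parallel algorithms}
\label{sec:par}

In this section we work with the original LTS. Put
\[
  d=1+\lceil m/n\rceil,\qquad
  K=\Bigl\lfloor\frac{\gamma\log n}{\log(d\log n)}\Bigr\rfloor,\qquad
  \Delta=Kd,\qquad H=K(\Delta+2),
\]
where $0<\gamma\leqslant1$ is a constant. We assume that $K\geqslant2$.
Note that $K$ tends to infinity if $m\leqslant n^{1+o(1)}$.

Let $\pi_i=\Phi^i(\pi_0)$, and let $r$ be the least index for which
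$\pi_r$ is stable. A partition is represented by mapping each state to
the least state of its block. With polynomially many processors,
$\Phi$ can be applied in constant time, since two signatures are
compared by examining all pairs of transitions at once. Consequently, a
proposal for many successive partitions can be checked in constant
time. We show that a small set of proposals usually contains the right
one.

\begin{defi}
  For $i\geqslant1$ and each block of~$\pi_{i-1}$, fix a largest block
  of~$\pi_i$ inside it, called its \emph{heir}. The other blocks
  of~$\pi_i$ are \emph{moved}, and $D_i$ is their union. A \emph{hub}
  is a state with more than $\Delta$ incoming transitions. The
  \emph{weight}~$c_i$ is $K$ if $|D_i|\geqslant K$ or $D_i$ contains a
  hub, and is $|D_i|$ otherwise.
\end{defi}

\noindent
Heirs and weights serve the analysis only and are not computed.

\begin{lem}\label{lem:weight}
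  We have $\sum_i c_i=O(n\log K)$.
\end{lem}

\begin{proof}
  Charge $K$ to each moved block of at least $K$ states. To each
  smaller moved block charge its size, plus $K$ for each hub in it. The
  charges for~$\pi_i$ add up to at least~$c_i$.

  A moved block has at most half the size of the block it came from.
  So a state lies in at most $1+\log K$ moved blocks of fewer than $K$
  states. As there are at most $n/K$ hubs, these blocks are charged
  $O(n\log K)$ in total.

  From each moved block of at least $K$ states, follow the heirs as
  long as they have at least $K$ states. The blocks reached in this way
  are pairwise disjoint. Indeed, if one such moved block lies inside
  another, it branches off from the chain of heirs of the other, and
  the heir at the branching point has at least $K$ states too. So there
  are at most $n/K$ such moved blocks.
\end{proof}

\noindent
Fix $i\geqslant1$. For a state~$y$, let $\pre(y)$ be the set of states
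with a transition to~$y$. For an extra symbol~$\bot$, let $\pre(\bot)$
consist of the least states of the blocks in
$\pi_i\setminus\pi_{i-1}$.

\begin{lem}\label{lem:local}
  Suppose that $c_i+\cdots+c_j<K$. Then $D_i\cup\cdots\cup D_j$ can be
  listed as $x_1,\ldots,x_k$, with $k<K$, in such a way that for
  each~$l$ there are $y\in\{\bot,x_1,\ldots,x_{l-1}\}$ and
  $x\in\pre(y)$ with the following properties.
  \begin{enumerate}
  \item[(a)] The set $\pre(y)$ has at most $H$ states.
  \item[(b)] Either $x_l=x$, or $x_l$ and $x$ lie in a common block
    of~$\pi_i$ of at most $H$ states.
  \end{enumerate}
\end{lem}

\begin{proof}
  The sizes of $D_i,\ldots,D_j$ add up to less than~$K$, and these sets
  contain no hubs. List the states in the order of the first set in
  which they occur. For $x_l\in D_i$, take $y=\bot$ and let $x$ be the
  least state of the $\pi_i$-block of~$x_l$. This block has fewer than
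  $K$ states, and $|\pre(\bot)|\leqslant2|D_i|\leqslant H$.

  Let $x_l$ occur first in~$D_h$ with $h>i$, and let $A$ be its block
  in~$\pi_{h-1}$. Call a state \emph{marked} if it has a transition
  into~$D_{h-1}$. There are at most $K\Delta$ marked states. If $x_l$
  is marked, take $x=x_l$ and let $y$ be a successor in~$D_{h-1}$.

  Suppose that $x_l$ is not marked. All states of~$A$ have the same
  signature for~$\pi_{h-2}$, and the transitions of unmarked states end
  in heirs. So the unmarked states of~$A$ have the same signature
  for~$\pi_{h-1}$. They stay together with~$x_l$, and hence lie
  in~$D_h$. It follows that $|A|\leqslant K+K\Delta$. As $A$ is split,
  it contains a marked state~$x$, with a successor $y\in D_{h-1}$.

  Finally, $x_l$ lies in none of $D_{i+1},\ldots,D_{h-1}$. So $A$
  arises from the $\pi_i$-block of~$x_l$ by repeatedly passing to the
  heir, which removes fewer than $K$ states. Therefore that block has
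  at most $H$ states.
\end{proof}

\noindent
The lemma lets us name each moved state by a few bits. Put
$M=H\lceil\log n\rceil$. For a set of at most $H$ states and a
member~$x$, there is a modulus $p\leqslant M$ for which no other member
is congruent to~$x$. Otherwise all of $1,\ldots,M$ would divide the
product of the distances from $x$ to the other members. This product is
less than $2^M$, whereas $\operatorname{lcm}(1,\ldots,M)\geqslant2^M$
for $M\geqslant7$~\cite{Nai82}.

\begin{defi}
  A \emph{link} is a tuple $(p,a,p',a')$ of integers in
  $\{0,\ldots,M\}$ with $p>0$. It denotes the following partial
  function on $S\cup\{\bot\}$. Given~$y$, let $x$ be the least state in
  $\pre(y)$ with $x\equiv a\pmod p$. If $p'=0$, return~$x$. Otherwise
  return the least state in the $\pi_i$-block of~$x$ that is congruent
  to $a'$ modulo~$p'$.

  A \emph{guess} consists of the following data.
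  \begin{enumerate}
  \item Fewer than $K$ names. Each name applies a link to~$\bot$ or to
    the state denoted by an earlier name.
  \item A length~$\ell$ with $0\leqslant\ell<K$.
  \item Fewer than $K$ labels. Each attaches a round in
    $\{1,\ldots,\ell\}$ and a tag in $\{1,\ldots,K\}$ to a named state.
  \end{enumerate}
  For $0\leqslant h\leqslant\ell$, the guess \emph{proposes} the
  partition~$\pi'_h$ obtained by splitting the blocks of~$\pi_i$
  according to the sets of attached pairs of a round at most~$h$ and a
  tag. The guess is \emph{correct} if all its names denote states and
  $\pi'_h=\Phi(\pi'_{h-1})$ for $1\leqslant h\leqslant\ell$.
\end{defi}

\noindent
For a correct guess we have $\pi'_h=\pi_{i+h}$. The empty guess, of
length~$0$, is always correct.

\begin{lem}\label{lem:guess}
  The following hold.
  \begin{enumerate}
  \item[(a)] There are $n^{O(\gamma)}$ guesses.
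  \item[(b)] If $i\leqslant j\leqslant r$ and $c_i+\cdots+c_j<K$, there
    is a correct guess of length $j-i$.
  \item[(c)] Given $\pi_{i-1}$ and~$\pi_i$, all guesses can be checked
    in time $O(\log K)$ with polynomially many processors.
  \end{enumerate}
\end{lem}

\begin{proof}
  (a)~A guess consists of $O(K)$ integers that are at most~$M$, and
  $\log M=O(\log(d\log n))$.

  (b)~The weights $c_1,\ldots,c_r$ are positive, so $j-i<K$. By
  Lemma~\ref{lem:local} and the choice of~$M$, the states of
  $D_i\cup\cdots\cup D_j$ can be named. For $1\leqslant h\leqslant j-i$,
  label each state of $D_{i+h}$ with round~$h$ and a tag that
  identifies its block in~$\pi_{i+h}$.

  (c)~The guesses, the tables of residues and a list of the transitions
  sorted by source are prepared once, in polylogarithmic time. The
  function of each link is then tabulated in constant time by priority
  writes. Each name is a composition of fewer than $K$ links, applied
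  to~$\bot$. Composing the tables along a balanced binary tree takes
  time $O(\log K)$. After this, all proposed partitions are formed and
  checked independently of one another, in constant time.
\end{proof}

\begin{thm}\label{thm:par}
  Bisimilarity can be computed deterministically in time
  $O(n\log^2K/K)$ on a priority CRCW PRAM with polynomially many
  processors. This is $o(n)$ for $m\leqslant n^{1+o(1)}$. If all
  out-degrees are $(\log n)^{O(1)}$, then for every $\varepsilon>0$
  time $O(n(\log\log n)^3/\log n)$ is attained with
  $O(n^{1+\varepsilon})$ processors.
\end{thm}

\begin{proof}
  The algorithm works in phases, starting with $i=1$. A phase is given
  $\pi_{i-1}$ and~$\pi_i$, and stops if they are equal. Otherwise it
  checks all guesses, takes a correct one of greatest length~$\ell$,
  and applies $\Phi$ once more. It passes $\pi_{i'-1}$ and~$\pi_{i'}$,
  where $i'=i+\ell+1$, to the next phase.

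  By Lemma~\ref{lem:guess}(b) and the choice of~$\ell$, either $i'>r$
  or $c_i+\cdots+c_{i'}\geqslant K$. Each weight occurs in at most two
  of these sums. By Lemma~\ref{lem:weight} there are $O(n\log K/K)$
  phases, and each takes time $O(\log K)$.

  Now let the out-degrees be polylogarithmic, so that
  $K=\Theta(\log n/\log\log n)$. Both applying~$\Phi$ and forming a
  proposed partition amount to grouping the states by lists of
  polylogarithmic length. Each list is sorted and cleared of duplicates
  in time $O(\log\log n)$. The lists are then named by
  doubling~\cite{KMR72}: for every position, each state writes its
  number into a table indexed by the names of two adjacent sublists,
  and the winner is the name of their concatenation. This also takes
  time $O(\log\log n)$. Each guess thus needs $n(\log n)^{O(1)}$
  processors, and it remains to choose $\gamma$ small enough.
\end{proof}

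\paragraph{Example}
On the chains that yield the parallel lowerbound of~\cite{GMV23}, each
$D_i$ with $i\leqslant r$ is a single state. A phase therefore advances
by about $K$ refinements. The lowerbound does not apply, because these
refinements are checked simultaneously and none waits for its
predecessor.

\section{Colour refinement}
\label{sec:colour}

Colour refinement asks for the coarsest \emph{equitable} refinement of
a partition of the vertices of a graph. A partition is equitable if,
for each of its blocks~$B$, the number $e(s,B)$ depends only on the
block of~$s$. An undirected edge is taken as two directed ones. This is
the problem for which the $\Omega((m+n)\log n)$ lowerbound
of~\cite{BBG17} was first proved. We allowed arbitrary keys in
Lemma~\ref{lem:refine} in order to cover it as well.

\begin{thm}
  The coarsest equitable refinement of a partition of a directed or
  undirected graph of size $N=n+m$ can be computed within the bounds of
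  Theorem~\ref{thm:seq}.
\end{thm}

\begin{proof}
  Call $\pi$ stable under~$B$ if $e(s,B)$ is constant on each block. In
  step~(1), also refine by out-degree. In step~(2), use the key
  $\kappa(s)=e(s,B')$. Since $e(s,B'')=e(s,B)-e(s,B')$, the proof of
  Lemma~\ref{lem:correct} carries over.

  For a light split the keys add up to at most $\vol(B')$. For a heavy
  split they are lengths of runs in a sorted list of edges, and satisfy
  the condition of Lemma~\ref{lem:refine}(b). The sources of a bundle
  that is not divided either all have key~$0$ or all have key $e(s,B)$,
  so their blocks need no splitting. Finally, the sources of a bundle
  still form a union of blocks. Hence Lemma~\ref{lem:iteration} holds
  unchanged.
\end{proof}

\section{Conclusion}
\label{sec:concl}

Neither of the two lowerbounds for partition refinement extends to all
algorithms without further conditions. The sequential bound fails on
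every word RAM with words of at least $(\log N)^{2+\varepsilon}$ bits,
for bisimilarity, DFA minimisation and colour refinement alike. The
parallel bound fails with polynomially many processors on all LTSs with
$n^{1+o(1)}$ transitions. On the other hand, for logarithmic words and
linear space, the sequential bound holds for every error-free
incremental algorithm, whatever its operations.

The central remaining case is that of words of $\Theta(\log n)$ bits,
with the whole input available from the start. We have obtained neither
a faster algorithm nor a lowerbound for it. In particular,
Theorem~\ref{thm:lower} says nothing about this case, since the LTSs
$\mathcal{M}_\sigma$ are easy once all propositions are known. Our
results do constrain a solution. A proof that the Paige--Tarjan
algorithm is optimal has to use the word length, and a faster
linear-space algorithm that never errs cannot be incremental. It is
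also open whether sublinear parallel time is possible with polynomially
many processors for LTSs with $n^{1+\Omega(1)}$ transitions.

\end{document}
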